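# On the Delay Needed to Achieve the Degrees of Freedom of the $K$-User MISO Broadcast Channel with Delayed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $K$-user multiple-input single-output (MISO) broadcast channel is studied when the transmitter learns the channel state only after it has become outdated. With $K$ transmit antennas, the channel has $K/H_K$ degrees of freedom (DoF), where $H_K=1+\frac12+\cdots+\frac1K$, and the known optimal scheme takes at least $2^K-1$ time slots. It is shown that exponential delay is not needed for asymptotic optimality. A nonlinear multi-phase scheme achieves $K/(H_K+3)$ DoF in $O(K\log K)$ slots. For large $K$, it achieves any fixed fraction $1-\epsilon$ of the optimum in at most $2K/\ln K$ slots with $O(\log K)$ feedback rounds. A converse for arbitrary codes shows that this number of rounds is order-optimal.

## I. Introduction

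The gain from multiple transmit antennas depends on the channel state information at the transmitter (CSIT). With instantaneous CSIT, a transmitter with $K$ antennas serves $K$ single-antenna users at once [1]. With no CSIT and isotropic fading, only one DoF remains [2].

Between these cases lies delayed CSIT, in which the transmitter learns each channel state after the channel has changed. Maddah-Ali and Tse [3] proved that the DoF is then exactly $K/H_K$. Their idea, named retrospective interference alignment in [4], has since been applied to many networks.

This gain has come with very long delays. The scheme of [3] spends at least one slot on every nonempty subset of the users. Torrellas et al. [5] drew attention to the trade-off between DoF and delay in the interference channel, where they point to a six-user example in which a 10% gain raises the length from 21 to 1422 slots. To our knowledge, every known delayed-CSIT scheme with unbounded DoF has a length at least exponential in the DoF it achieves. This raises the question of whether exponential delay is inherent in the use of outdated channel states.

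In this paper, we show that it is not. We first propose a scheme that comes within a factor $1-\epsilon$ of $K/H_K$ in $O(K/\log K)$ slots, so that the delay is proportional to the DoF. We then prove that any code achieving a constant fraction of $K/H_K$ needs $\Omega(\log K)$ feedback rounds, which our scheme matches. We do not determine the exact order of the minimum delay; Section IV-D states what remains open.

Section II gives the model, and Section III reviews the ideas on which we build. Section IV states the results. They are proved in Sections V and VI, and Section VII concludes.

## II. System Model

A transmitter with $M$ antennas has independent uniform messages $W_k\in\mathcal W_k$ for receivers RX$_k$, $k\in[K]\triangleq\{1,\dots,K\}$. In slot $t$, RX$_k$ observes
$$y_k(t)=\sum_{m=1}^M h_{km}(t)x_m(t)+z_k(t),$$
where the noise samples are i.i.d. $\mathcal{CN}(0,1)$. The coefficients $h_{km}(t)\in\mathbb C$ are i.i.d. over $k,m,t$, with a density and a finite second moment. We write $\mathbf H$ for the collection of all of them.

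A code with *delay* $T$ and $F$ *rounds* divides $T$ slots into $F$ consecutive intervals. It satisfies $\frac1T\sum_t\mathbb E\|\mathbf x(t)\|^2\le P$ and the following assumptions:

- The inputs in a round depend only on the messages and the channel coefficients of earlier rounds.
- RX$_k$ decodes from its own $T$ outputs and $\mathbf H$.

The case $F=T$ is the usual delayed CSIT model. Let $P_e$ be the probability that some receiver errs, averaged over messages, fading and noise. Logarithms written $\log$ are to base 2.

We say that $\mathsf d$ DoF is *achievable with delay $T$ and $F$ rounds* if, for every $\mathsf d'<\mathsf d$, there are such codes for all large $P$ with
$$\sum_k\log|\mathcal W_k|\ge \mathsf d'\,T\log P,\qquad \lim_{P\to\infty}P_e=0 .$$
As in the multiplexing gain of [6], $T$ stays fixed while $P$ grows. There is no outer code across repetitions of the scheme, so $T$ is the entire decoding delay.

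## III. Prior Art

The scheme of [3] rests on two ideas.

- *Overhearing:* A symbol wanted by $j$ receivers is sent without regard to the current channel. The other receivers store what they hear.
- *Higher-order symbol generation:* Once the channel is known, $j+1$ overheard quantities are replaced by $j$ combinations, each wanted by $j+1$ receivers.

The quantities being combined must belong to matching subsets of receivers. All subsets are therefore scheduled, which makes the scheme exponentially long. Quantizing overheard quantities and multicasting them digitally was proposed in [7].

We also draw on three ideas from the alignment literature.

- *Monomials in the channel coefficients:* Cadambe and Jafar [8] align signals along a large box of monomials, on which each coefficient acts as a shift. Castanheira et al. [9] combined asymptotic alignment with delayed CSIT and obtained order $\sqrt K$ DoF in the interference channel. Yao and Jafar [10] used it to reduce the cost of broadcasting generic linear functions to receivers with side information. These constructions need exponentially long symbol extensions.
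- *Real interference alignment:* Motahari et al. [11] place the monomials in the amplitude of a single input, which avoids symbol extensions. The transmitter must know the channel in order to build this input.
- *Pairing of channel states:* Ergodic alignment [12] combines transmissions made over complementary states. It must wait for such states to occur.

## IV. Main Contributions and Results

### A. Main Contributions

(a) *Retrospective splitting of a single slot:* After the channel is known, we describe an input already sent by the fractional parts of its products with monomials in the channel coefficients. In this description the channel acts by fixed shifts, whatever its realization was. Any two slots can then be combined as if their channel states had been chosen to match.

- *Comparison with [8]–[10], [12]:* No symbol extension and no waiting are needed.
- *Comparison with [11]:* The input does not depend on the current channel. We use the constellations of [11] only with coefficients fixed in advance.

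(b) *Higher-order symbols without subsets:* Our order-$j$ symbol is a vector of which *every* receiver wants $j$ linear combinations. Raising the order from $j$ to $j'$ shrinks the data by the factor $j/j'$, as in [3] and [10]. Subsets of receivers are never enumerated.

(c) *A converse that counts rounds:* We refine the nested-receiver argument of [3] by revealing fewer outputs in the current round than in earlier rounds.

### B. Main Results

**Theorem 1.** Let $n\le\min\{M,K\}$ and $N$ be positive integers. Let $1=j_1<\cdots<j_L$ be integers such that $u_l\triangleq j_{l+1}-j_l$ divides $j_l$ for each $l<L$. Then $KN/T$ DoF is achievable with $L+1$ rounds and delay
$$T=\Big\lceil\frac Kn\Big\rceil N+\sum_{l=1}^{L-1}u_l\Big\lceil\frac N{j_l}\Big\rceil+\Big\lceil\frac{nN}{j_L}\Big\rceil.\tag{1}$$

**Corollary 1.**

1. If $M\ge K$, then $K/(H_K+3)$ DoF is achievable with delay at most $K(H_K+3)$.
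2. Fix $\epsilon\in(0,1)$. If $M\ge K$ and $K$ is large enough, then $(1-\epsilon)K/H_K$ DoF is achievable with delay at most $2K/\ln K$ and at most $\lceil2/\epsilon\rceil\log K$ rounds.
3. For each positive integer $a$, with $K=a^3$ and $M\ge a^2$, more than $T^2/27$ DoF is achievable with delay $T=3a-1$.

**Theorem 2.** For any $M$ and $T$, if $\mathsf d$ DoF is achievable with $F$ rounds, then $\mathsf d\le K/H_K$. If also $F\le\ln K$, then
$$\mathsf d\le \frac{2e^2}{F}\,K^{1-1/F}.\tag{2}$$

The first bound is due to [3]; the second is our contribution.

*Remark 1.* For $F=\beta\ln K$ with $\beta\le1$, the right side of (2) is $2e^2\beta^{-1}e^{-1/\beta}K/\ln K$. The coefficient of $K/\ln K$ vanishes as $\beta\to0$. Together with Corollary 1, this shows that $\Theta(\log K)$ rounds are necessary and sufficient to achieve any fixed fraction in $(0,1)$ of the optimal DoF.

### C. Numerical Comparison

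Table I lists three instances of Corollary 1, part 3. Each is compared with the smallest instance of [3] that achieves at least the same DoF. Our scheme uses more users, fewer antennas and far fewer slots.

**Table I. Delay needed for a given DoF**

| DoF | Our $(K,M)$ | Our delay | $K=M$ in [3] | Delay in [3] |
|---|---|---|---|---|
| $27/8$ | $(27,9)$ | $8$ | $10$ | $\ge1023$ |
| $125/14$ | $(125,25)$ | $14$ | $38$ | $>10^{11}$ |
| $1000/29$ | $(1000,100)$ | $29$ | $204$ | $>10^{61}$ |

### D. The Remaining Gap

Since $T\ge F$, the least delay that achieves a fixed fraction of $K/H_K$ lies between $\Omega(\log K)$ and $O(K/\log K)$. We do not close this gap. We also do not reach exactly $K/H_K$ with polynomial delay, and we do not know whether linear schemes can be short.

As with other uses of real alignment, the result is asymptotic in the signal-to-noise ratio. Our construction needs $\log P$ to be at least exponential in $K$. It shows that the DoF gain does not force a long delay, but it is not a practical code.

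## V. Proof of Theorem 1

We first introduce notation and two lemmas. We then describe a five-slot example, followed by the general scheme.

Put $\Gamma=\sqrt P$. A bounded complex number given to accuracy $\Gamma^{-\rho}$ carries $\rho\log P+O(1)$ bits. Until the error analysis, fix $\mathbf H$ and assume that every noise sample has modulus at most $\ln P$.

A receiver *knows a quantity to level $\rho$* if it can compute it with error $O(\Gamma^{-\rho})$ for all large $P$. The implied constant and the threshold on $P$ may depend on $\mathbf H$ and on the design of the scheme, but not on the messages or the noise.

A vector $\mathbf x\in\mathbb C^n$ is *bounded* if $\|\mathbf x\|\le C_0$, where $C_0$ depends only on the design. To *send* it is to transmit $\Gamma\mathbf x/C_0$ from the first $n$ antennas. RX$_k$ then knows $\sum_{m\le n}h_{km}(t)x_m$ to every level $\rho<1$.

*Symbols.* An *order-$j$ symbol* is a bounded $\mathbf x\in\mathbb C^n$ together with a complex array $\Theta=(\theta_{krm})$, where $k\in[K]$, $r\in[j]$, $m\in[n]$. The array will always be known to the receivers when they decode. Equation $r$ of RX$_k$ is
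$$E_{kr}=\sum_m\theta_{krm}x_m .$$
The symbol is *delivered to level $\rho$* if each receiver knows its $j$ equations to level $\rho$.

Regard the real and imaginary parts of $\Theta$ as $d=2Kjn$ real variables. For $\alpha\in\mathbb Z_{\ge0}^d$, let $\Theta^\alpha$ be the corresponding real monomial. Let $e_{krm}$ and $e'_{krm}$ be the unit vectors of the real and imaginary parts of $\theta_{krm}$. Then
$$\theta_{krm}\Theta^\alpha=\Theta^{\alpha+e_{krm}}+i\,\Theta^{\alpha+e'_{krm}}.\tag{3}$$

*Packets.* For an integer $\ell\ge2$, let $\mathcal A=\{0,\dots,\ell\}^d$ and $\mathcal A^\circ=\{0,\dots,\ell-1\}^d$. An *order-$j$ packet* is an array $s=(s_{m,\alpha})$, $m\in[n]$, $\alpha\in\mathcal A$, with entries in the torus $\mathbb C/\mathbb Z[i]$. Its *view* $(k,r)$ is the array
$$(V_{kr}s)_\alpha=\sum_m\big(s_{m,\alpha+e_{krm}}+i\,s_{m,\alpha+e'_{krm}}\big),\qquad\alpha\in\mathcal A^\circ.\tag{4}$$
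Errors in views are measured by distance on the torus. Two properties will be used.

- Views are additive in $s$, and their definition involves no channel coefficient.
- Rows can be relabeled. A permutation $\pi$ of $[j]$ permutes the coordinates of $\alpha$ by taking $e_{krm},e'_{krm}$ to $e_{k\pi(r)m},e'_{k\pi(r)m}$. The packet $\tilde s_{m,\alpha}=s_{m,\pi\alpha}$ satisfies $(V_{kr}\tilde s)_\alpha=(V_{k\pi(r)}s)_{\pi\alpha}$.

The following lemmas convert between symbols and packets. They are proved in Appendix A. In both, $\psi_1=1$, the other multipliers $\psi_b$ are real, and "almost every" refers to Lebesgue measure.

**Lemma 1 (Splitting).** Let $0<\sigma\le\rho<B\ell^d\sigma$. For almost every $(\Theta,\psi_2,\dots,\psi_B)$ the following holds. Given a bounded $\mathbf x$, define $B$ packets by
$$s^{(b)}_{m,\alpha}=\Gamma^{\rho-\sigma}\psi_b\,\Theta^\alpha x_m \bmod \mathbb Z[i],\qquad b\in[B].$$
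For each $(k,r)$, a receiver knows $E_{kr}$ to level $\rho$ if and only if it knows $V_{kr}s^{(1)},\dots,V_{kr}s^{(B)}$ to level $\sigma$.

**Lemma 2 (Packing).** Let $\sigma>0$ and $\rho'>B'(\ell+2)^d\sigma$. For almost every order-$j$ array $\Phi$ and multipliers $\psi_2,\dots,\psi_{B'}$, any $B'$ order-$j$ packets can be mapped to an order-$j$ symbol $(\mathbf x,\Phi)$ with the following property. For each $(k,r)$, a receiver that knows $E_{kr}$ to level $\rho'$ knows view $(k,r)$ of all $B'$ packets to level $\sigma$.

Since $((\ell+2)/\ell)^d\to1$ as $\ell\to\infty$, common parameters $\ell,\sigma$ for the two lemmas exist whenever
$$\rho/B<\rho'/B'.\tag{5}$$
Indeed, take $\ell$ large and $\sigma$ slightly above $\rho/(B\ell^d)$.

### A. Eight Users, Four Antennas and Five Slots

Here $n=4$, $N=1$ and $(j_1,j_2)=(1,2)$. We ignore arbitrarily small losses in level, which are accounted for in Section V-B.

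• ***Phase 0 (slots 1 and 2):*** Divide the users into two groups of four, and fix a generic $4\times4$ matrix $\mathbf A$. In each slot, send $\mathbf A^{-1}\mathbf w$, where $\mathbf w$ holds the data of one group. This vector is an order-1 symbol. Its coefficients are a row of $\mathbf A$ for each user in the group, and the channel vector for each other user.

Split each of the two symbols into one packet, and add the packets. Each receiver already knows its view of the other group's packet, so it needs only its view of the sum. Pack the sum into an order-1 symbol of level 1.

• ***Phase 1 (slot 3):*** Send this symbol. Each receiver now wants one equation and holds another, so the vector has become an order-2 symbol. Split it into two packets, and exchange the two rows in the first. Every receiver then holds view 1 of the first packet and view 2 of the second. Both views of their difference reveal the missing views. Pack the difference into an order-2 symbol, whose level is $1/2$.

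• ***Phase 2 (slots 4 and 5):*** The last symbol has four components of $\frac12\log P$ bits each. Broadcast them in two slots.

Each user receives $\log P$ bits in five slots, which gives $8/5$ DoF.

### B. The General Scheme

Fix constants $0<\kappa<\kappa_0<\kappa_1<\cdots<\kappa_L<\kappa'<1$, and put
$$N_l=\Big\lceil\frac N{j_l}\Big\rceil,\qquad \rho_l=\frac{\kappa_lN}{j_lN_l}<1,\qquad 1\le l\le L.\tag{6}$$
Phase $l\ge1$ is responsible for delivering $N_l$ order-$j_l$ symbols to level $\rho_l$. Each phase is one round.

The *design constants* are an invertible $n\times n$ matrix $\mathbf A$, an order-$j_l$ array $\Phi_l$ for each $l$, and the multipliers in the two lemmas. They are chosen at the end of the proof.

• ***Phase 0:***

*Transmission:* Represent $W_k$ by $N$ points $w_{k,1},\dots,w_{k,N}$ of the grid $\Gamma^{-\kappa}\mathbb Z[i]$ in the unit square. This carries $N\kappa\log P-O(1)$ bits.

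Divide the users into $\lceil K/n\rceil$ groups of at most $n$, and assign distinct rows of $\mathbf A$ to the users within each group. For each group $G$ and each $\nu\in[N]$, let $\mathbf w^{G,\nu}$ hold $w_{k,\nu}$ in the position assigned to $k\in G$, and zero in unused positions. Send $\mathbf x^{G,\nu}=\mathbf A^{-1}\mathbf w^{G,\nu}$. This takes $\lceil K/n\rceil N$ slots.

*Splitting:* Make $\mathbf x^{G,\nu}$ an order-1 symbol as follows. For $k\in G$, the coefficients are the assigned row of $\mathbf A$, so the equation of RX$_k$ is $w_{k,\nu}$. For $k\notin G$, they are the first $n$ channel coefficients of RX$_k$ in that slot, so RX$_k$ already knows its equation to level $\kappa_0$. Apply Lemma 1 with $B=1$ and $\rho=\kappa_0$ to obtain a packet $s^{G,\nu}$.

*Order-1 Symbol Generation:* For each $\nu$, pack $\sum_Gs^{G,\nu}$ into a symbol with array $\Phi_1$, using Lemma 2 with $B'=1$ and $\rho'=\rho_1=\kappa_1$. Condition (5) holds because $\kappa_0<\kappa_1$. This produces $N_1=N$ symbols.

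*Decoding:* Suppose these symbols are delivered to level $\rho_1$. By Lemma 2, RX$_k$ knows $V_{k1}\sum_Gs^{G,\nu}$ to level $\sigma$. By Lemma 1, it knows $V_{k1}s^{G,\nu}$ to that level for every $G\not\ni k$. Subtraction gives the view for its own group, and Lemma 1 then gives $w_{k,\nu}$ to level $\kappa_0$. Since $\kappa_0>\kappa$, rounding recovers $w_{k,\nu}$ exactly for large $P$.

• ***Phase $l$, $1\le l\le L-1$:***

Write $u=u_l$ and $a=j_l/u$, so that $j_l=au$ and $j_{l+1}=(a+1)u$.

*Transmission:* Send each of the $N_l$ symbols in $u$ different slots. This takes $u_lN_l$ slots.

For each symbol, append the $u$ channel vectors of each receiver, restricted to the first $n$ antennas, to $\Phi_l$. The symbol now has order $j_{l+1}$. Divide its rows into $a+1$ consecutive *bundles* of $u$ rows. Every receiver wants its equations in bundles $1,\dots,a$, and knows those in bundle $a+1$ to level $\rho_l$.

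*Splitting:* Apply Lemma 1 to each enlarged symbol with
$$\rho=\rho_l,\qquad B=(a+1)N_{l+1}.$$
Arrange its packets in $N_{l+1}$ batches of $a+1$. In packet $b$ of each batch, exchange bundle $b$ with bundle $a+1$, and call the result $\tilde s^{(b)}$. By Lemma 1 and the relabeling property,

> every RX$_k$ knows $V_{kr}\tilde s^{(b)}$ to level $\sigma$ for all rows $r$ in bundle $b$. $\quad(*)$

*Order-$j_{l+1}$ Symbol Generation:* From each batch, form the $a$ differences
$$\tilde s^{(b)}-\tilde s^{(a+1)},\qquad b\in[a].\tag{7}$$
For each $\nu\in[N_{l+1}]$, collect the differences from batch $\nu$ of all $N_l$ symbols. Pack them into one symbol with array $\Phi_{l+1}$, using Lemma 2 with $B'=aN_l$ and $\rho'=\rho_{l+1}$. By (6),
$$\frac{\rho_{l+1}/B'}{\rho_l/B}=\frac{\rho_{l+1}\,j_{l+1}N_{l+1}}{\rho_l\,j_lN_l}=\frac{\kappa_{l+1}}{\kappa_l}>1,$$
so (5) holds.

*Decoding:* Suppose the $N_{l+1}$ new symbols are delivered to level $\rho_{l+1}$. By Lemma 2, RX$_k$ knows all its views of all the differences (7) to level $\sigma$.

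Fix a batch and a row $r$, and let $b_0$ be the bundle containing $r$. By $(*)$, RX$_k$ knows $V_{kr}\tilde s^{(b_0)}$. This value and the differences give $V_{kr}\tilde s^{(b)}$ for every $b\in[a+1]$, still to level $\sigma$.

After undoing the relabelings, RX$_k$ knows all its views of all $B$ packets of each old symbol. By Lemma 1, the $N_l$ old symbols are delivered to level $\rho_l$.

• ***Phase $L$:***

Round the $nN_L$ components of the remaining symbols to the grid $\Gamma^{-\rho_L}\mathbb Z[i]$. They are described by
$$nN_L\rho_L\log P+O(1)=\kappa_L\frac{nN}{j_L}\log P+O(1)$$
bits. Broadcast these bits from the first antenna in $\lceil nN/j_L\rceil$ slots, using the grid $\Gamma^{-\kappa'}\mathbb Z[i]$ in a bounded square. The bits fit because $\kappa'>\kappa_L$. Every receiver decodes them for large $P$, because $\kappa'<1$ and $h_{k1}(t)\ne0$ almost surely. Hence the symbols are delivered to level $\rho_L$.

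• ***Error Analysis:***

Applying the decoding steps from phase $L$ back to phase $0$ recovers all messages, provided that no exceptional null set in Lemmas 1 and 2 is met.

Draw the design constants independently from distributions with densities. The lemmas are applied finitely many times, with parameters that do not depend on $P$. In each application, the real variables are distinct coordinates of the design constants and of $\mathbf H$, so they have a joint density. All exceptional sets are therefore avoided with probability one. By Fubini's theorem, we can fix design constants for which they are avoided for almost every $\mathbf H$.

For such $\mathbf H$ and all large $P$, an error requires a noise sample of modulus above $\ln P$. This has probability at most $KTe^{-(\ln P)^2}$. Dominated convergence over $\mathbf H$ gives $P_e\to0$.

Each phase uses only the channel coefficients of earlier phases, and every input has power at most $P$. The total length is (1), and the sum DoF is $\kappa KN/T$. Letting $\kappa\to1$ proves the theorem. ∎

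## VI. Proof of Theorem 2

Fix a code, and put $\mu=\frac1K\sum_k\log|\mathcal W_k|$. Number the users by an independent uniformly random permutation. All information quantities below are conditioned on this permutation and on $\mathbf H$, so they are invariant under renumbering of the users.

For $\mathcal J\subseteq[K]$, let $Y_{\mathcal J}(f)$ be the outputs of the receivers in $\mathcal J$ during round $f$. Let $Y_{\mathcal J}^f$ be their outputs in rounds $1,\dots,f$. Define
$$\phi_f(j)=I\big(W_j;Y_{[j]}^f\mid W_{[j-1]}\big).$$
Then $\phi_0=0$ and $0\le\phi_f(j)\le\mu$. Fano's inequality gives
$$\phi_F(j)\ge\mu-1-P_e\mu.\tag{8}$$

*One Round:* Fix a round $f$ of length $T_f$, and define
$$G_f(j,s)=h\big(Y_{[j]}(f)\mid W_{[s]},Y_{[s]}^{f-1}\big)-jT_f\log(\pi e).$$
The subtracted term is the noise entropy, so $G_f(j,s)\ge0$.

The inputs in round $f$ are independent of that round's channel. Given the messages and the earlier rounds, the receivers' channel–output pairs in round $f$ are therefore exchangeable. This has two consequences.

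First, $Y_{[j]}(f)$ may be replaced by $Y_{\mathcal J}(f)$ for any $\mathcal J$ of size $j$. Second, since conditioning reduces entropy, the increments of $G_f(j,s)$ in $j$ are nonincreasing. As $G_f(0,s)=0$,
$$G_f(j,s)/j\ \text{ is nonincreasing in }j.\tag{9}$$

For $j\le s$, take $\mathcal J=\{s-j+1,\dots,s\}$. Symmetry and independence of the messages give
$$\begin{aligned}
\phi_f(j)&=I\big(W_s;Y_{\mathcal J}^f\mid W_{\mathcal J\setminus\{s\}}\big)\\
&\le I\big(W_s;Y_{[s]}^{f-1},Y_{\mathcal J}(f)\mid W_{[s-1]}\big)\\
&=\phi_{f-1}(s)+I\big(W_s;Y_{[j]}(f)\mid W_{[s-1]},Y_{[s]}^{f-1}\big)\\
&\le\phi_{f-1}(s)+G_f(j,s-1)-G_f(j,s).
\end{aligned}\tag{10}$$
The last step drops $Y_s^{f-1}$ from the conditioning of the positive entropy term.

Fix an integer $R\ge1$, and let $j(s)=\lceil s/R\rceil$. Apply (10) with $j=j(s)$, divide by $j(s)$, and sum over $s\in[K]$. By (9),
$$\frac{G_f(j(s+1),s)}{j(s+1)}\le\frac{G_f(j(s),s)}{j(s)},$$
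so the sum telescopes to
$$\sum_{s=1}^K\frac{\phi_f(j(s))-\phi_{f-1}(s)}{j(s)}\le G_f(1,0).\tag{11}$$

*Summing the Rounds:* Put
$$S_f=\sum_{s=1}^K\frac{\phi_f(s)}s,\qquad b_R=\sum_{K/R<j\le K}\frac1j .$$
Then $b_1=0$ and $b_R\le1+\ln R$. Every integer $j\le K/R$ occurs $R$ times among the values $j(s)$, and $1/j(s)\le R/s$. The left side of (11) is thus at least $R(S_f-\mu b_R-S_{f-1})$.

Let $\gamma=\mathbb E\sum_m|h_{1m}(1)|^2$. The Gaussian entropy bound and concavity of the logarithm give $\sum_fG_f(1,0)\le T\log(1+\gamma P)$. Summing over $f$ and using (8), we obtain
$$(\mu-1-P_e\mu)H_K\le\frac TR\log(1+\gamma P)+F\mu\, b_R .$$
Divide by $\mu\ge\mathsf d'T\log P/K$. Let $P\to\infty$, and then $\mathsf d'\to\mathsf d$. For every $R\ge1$,
$$H_K\le\frac K{\mathsf dR}+Fb_R.\tag{12}$$

Taking $R=1$ gives $\mathsf d\le K/H_K$. If $F\le\ln K$, it follows that $v\triangleq K/(F\mathsf d)\ge1$. Taking $R=\lceil v\rceil\le2v$ in (12) gives
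$$\ln K\le F\big(2+\ln(2v)\big).$$
Hence $v\ge K^{1/F}/(2e^2)$, which is (2). ∎

## VII. Conclusion

Outdated CSIT does not require exponentially long transmissions. A nonlinear scheme attains the DoF of the MISO broadcast channel to within any fixed relative loss, with delay proportional to the DoF itself. The scheme uses $O(\log K)$ feedback rounds, and no code can improve this order. The exact order of the minimum delay, and the corresponding question for linear schemes, remain open.

## Appendix A: Proofs of Lemmas 1 and 2

We use the following case of the theorem of Kleinbock and Margulis [13, Theorem A, with (1.1) and (1.2)].

**Lemma 3.** Let $f_1=1,f_2,\dots,f_\Lambda$ be distinct monomials in finitely many real variables $\xi$, including each variable itself. For almost every $\xi$ and every $\eta>0$, there is $c>0$ such that
$$\Big|\sum_\lambda p_\lambda f_\lambda(\xi)\Big|\ge c\,\|\mathbf p\|_\infty^{-(\Lambda-1)-\eta}\qquad\text{for all }\mathbf p\in\mathbb Z^\Lambda\setminus\{0\},\tag{13}$$
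$$\max_\lambda\operatorname{dist}\big(pf_\lambda(\xi),\mathbb Z\big)\ge c\,|p|^{-\frac1{\Lambda-1}-\eta}\qquad\text{for all }p\in\mathbb Z\setminus\{0\}.\tag{14}$$

The cited theorem gives these bounds up to finitely many exceptions. The exceptions are absorbed in $c$, because the $f_\lambda(\xi)$ are linearly independent over $\mathbb Q$ for almost every $\xi$.

*Proof of Lemma 1:* By (3) and (4),
$$(V_{kr}s^{(b)})_\alpha=\Gamma^{\rho-\sigma}\psi_b\Theta^\alpha E_{kr}\bmod\mathbb Z[i].\tag{15}$$
An error $O(\Gamma^{-\rho})$ in $E_{kr}$ causes an error $O(\Gamma^{-\sigma})$ in (15). This proves one direction.

For the other, the receiver computes from $\Theta$ and $C_0$ a constant $C_1$ with $|E_{kr}|\le C_1$. It searches the points $\hat E\in\Gamma^{-\rho}\mathbb Z[i]$ with $|\hat E|\le C_1+1$. It selects one that, substituted in (15), minimizes the largest discrepancy from its estimates of the views.

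The grid point nearest to $E_{kr}$ has discrepancy $O(\Gamma^{-\sigma})$, so the selected point does too. Let $v$ be the real or imaginary part of $\Gamma^{\rho-\sigma}(\hat E-E_{kr})$. Then
$$\operatorname{dist}(fv,\mathbb Z)=O(\Gamma^{-\sigma})$$
for each of the $\Lambda=B\ell^d$ real monomials $f=\psi_b\Theta^\alpha$, $\alpha\in\mathcal A^\circ$.

Taking $f=1$ shows that $v=p+O(\Gamma^{-\sigma})$ for an integer $p=O(\Gamma^{\rho-\sigma})$. Consequently, $\operatorname{dist}(fp,\mathbb Z)=O(\Gamma^{-\sigma})$ for every $f$. If $p\ne0$, then (14) bounds one of these distances below by a positive constant times
$$\Gamma^{-(\rho-\sigma)\left(\frac1{\Lambda-1}+\eta\right)}.$$
The hypothesis $\rho<\Lambda\sigma$ says that $(\rho-\sigma)/(\Lambda-1)<\sigma$. For small $\eta$ and large $P$, this is a contradiction.

Thus $p=0$ and $v=O(\Gamma^{-\sigma})$, which means $\hat E-E_{kr}=O(\Gamma^{-\rho})$. ∎

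*Proof of Lemma 2:* We use the monomial constellations of [11]. Let $Q=\lceil\Gamma^\sigma\rceil$. Approximate each packet entry $s^{(b)}_{m,\alpha}$ on the torus, within $O(1/Q)$, by $c^{(b)}_{m,\alpha}/Q$, where $c^{(b)}_{m,\alpha}$ has real and imaginary parts in $\{0,\dots,Q-1\}$. With $\boldsymbol\ell=(\ell,\dots,\ell)$, put
$$x_m=\frac1Q\sum_{b=1}^{B'}\sum_{\alpha\in\mathcal A}\psi_b\,\Phi^{\boldsymbol\ell-\alpha}\,c^{(b)}_{m,\alpha}.$$
This vector is bounded by a constant that depends only on the design.

Expanding by (3) gives
$$E_{kr}=\frac1Q\sum_{b=1}^{B'}\ \sum_{\beta\in\{0,\dots,\ell+1\}^d}\psi_b\Phi^\beta\,p_{b,\beta},\tag{16}$$
where the $p_{b,\beta}$ are Gaussian integers whose real and imaginary parts are at most $2nQ$ in absolute value. For $\alpha\in\mathcal A^\circ$,
$$p_{b,\boldsymbol\ell-\alpha}=\sum_m\Big(c^{(b)}_{m,\alpha+e_{krm}}+i\,c^{(b)}_{m,\alpha+e'_{krm}}\Big).\tag{17}$$

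There are $\Lambda'=B'(\ell+2)^d$ monomials in (16). Apply (13) to the real or imaginary part of the difference of two distinct coefficient arrays within the stated bounds. Their values in (16) differ by at least a positive constant times $Q^{-\Lambda'-\eta}$.

Since $\rho'>\Lambda'\sigma$, this separation is of larger order than $\Gamma^{-\rho'}$ for small $\eta$. Nearest-point decoding therefore recovers every $p_{b,\beta}$ exactly for large $P$. Dividing (17) by $Q$ and reducing modulo $\mathbb Z[i]$ gives $(V_{kr}s^{(b)})_\alpha$ within $O(1/Q)$. ∎

## Appendix B: Proof of Corollary 1

*Part 1:* Take $n=N=L=K$ and $j_l=l$. Then (1) gives
$$T=2K+\sum_{j<K}\lceil K/j\rceil\le K(H_K+3),$$
and the DoF is $K^2/T\ge K/(H_K+3)$.

*Part 2:* Put $\lambda=\ln K$ and $q=\lceil2/\epsilon\rceil$. Choose
$$n=\lceil K/\lambda^{2/3}\rceil,\qquad N=\lceil K/\lambda^2\rceil,\qquad J=q2^m,$$
where $m\ge0$ is least such that $J\ge K/\lambda^{4/3}$. For large $K$, we have $n\le K$ and $J\le2K/\lambda^{4/3}\le K$.

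Let the orders begin with $1,2,\dots,q$. For $b=0,\dots,m-1$, continue from $q2^b$ to $q2^{b+1}$ in $q$ steps of size $2^b$. Each step divides the order from which it starts, and $j_L=J$. The number of rounds is $q(m+1)+1$, which is at most $q\log K$ for large $K$.

Moreover, $\sum_lu_l<J$ and
$$\sum_l\frac{u_l}{j_l}=\sum_{j=1}^{q-1}\frac1j+m\sum_{j=q}^{2q-1}\frac1j\le1+\ln q+m\Big(\ln2+\frac1{2q}\Big)\le1+\Big(1+\frac1q\Big)\ln J .$$
By (1),
$$\frac TN\le\Big\lceil\frac Kn\Big\rceil+1+\Big(1+\frac1q\Big)\lambda+\frac JN+\frac nJ+\frac1N=\Big(1+\frac1q\Big)\lambda+O(\lambda^{2/3}).$$
Since $1/q\le\epsilon/2$ and $H_K\ge\lambda$, for large $K$ this gives $T\le2K/\lambda$ and $KN/T\ge(1-\epsilon)K/H_K$.

*Part 3:* Take $n=a^2$, $N=1$, $L=a$ and $j_l=l$. Then $T=a+(a-1)+a=3a-1$, and the DoF is $a^3/(3a-1)>a^2/3>T^2/27$. ∎

## References

[1] H. Weingarten, Y. Steinberg, and S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

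[2] S. A. Jafar and A. J. Goldsmith, "Isotropic fading vector broadcast channels: The scalar upper bound and loss in degrees of freedom," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[3] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[4] H. Maleki, S. A. Jafar, and S. Shamai, "Retrospective interference alignment," arXiv:1009.3593.

[5] M. Torrellas, A. Agustin, and J. Vidal, "DoF-delay trade-off for the $K$-user MIMO interference channel with delayed CSIT," arXiv:1504.05498.

[6] L. Zheng and D. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[7] S. Yang, M. Kobayashi, D. Gesbert, and X. Yi, "Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT," arXiv:1203.2550.

[8] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

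[9] D. Castanheira, A. Silva, and A. Gameiro, "Retrospective interference alignment: Degrees of freedom scaling with distributed transmitters," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[10] Y. Yao and S. A. Jafar, "On the generic capacity of $K$-user symmetric linear computation broadcast," arXiv:2209.07602.

[11] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[12] B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, "Ergodic interference alignment," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[13] D. Y. Kleinbock and G. A. Margulis, "Flows on homogeneous spaces and Diophantine approximation on manifolds," *Ann. of Math.*, vol. 148, 1998; arXiv:math/9810036.
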